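\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathscr H}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\sprod}[2]{\langle #1,#2 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{The optimal stability bound for the two-dimensional\\ Fermi polaron with a light impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ identical fermions in the plane that are attracted to one impurity by a zero-range force. If the impurity has at least half the mass of a fermion, we prove that the ground state energy equals the two-body energy $E_B$ for every $N$. Griesemer and Linden had obtained an $N$-independent lower bound, strictly below $E_B$, for mass ratios above $1.225$. We also show that the optimal bound $E_B$ holds for all $N$ precisely when the mass ratio is at least a critical value $M_*$, and that $2/7<M_*\le 1/2$.
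\end{abstract}

\section{Introduction}

The two-dimensional Fermi polaron consists of $N$ identical fermions in the plane, which do not interact with each other, and an impurity that attracts each of them by a force of zero range. If $M>0$ is the mass of the impurity in units of the fermion mass, the formal Hamiltonian is
\begin{equation}\label{formal}
 -\frac1M\Delta_y-\sum_{i=1}^N\Delta_{x_i}-g\sum_{i=1}^N\delta(x_i-y).
\end{equation}
A self-adjoint realisation was constructed in \cite{DFT,DR}. Its coupling parameter is the energy $E_B<0$ of the dimer, the bound state of the impurity and one fermion. We write $H_N$ for this realisation with the center of mass removed, and we ask whether further fermions can lower the energy below $E_B$. We show that they cannot if $M\ge 1/2$.

We use the setting of \cite{GL}. Let $\HH_n=\bigwedge^nL^2(\R^2)$, realised in momentum space, let $a_k,a_k^*$ be the fermionic annihilation and creation operators, and put $H_f=\int k^2a_k^*a_k\,dk$ and $P_f=\int k\,a_k^*a_k\,dk$. With
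\[
 \kappa:=\frac1{M+1},\qquad T:=\kappa P_f^2+H_f,
\]
define for $E<0$ the following operator in $\HH_{N-1}$:
\begin{equation}\label{def:phi}
 \phi(E)=\pi(1-\kappa)\log\frac{T-E}{|E_B|}
 +\int dp\,dq\;a_p^*\,\frac1{\frac1M(P_f+p+q)^2+H_f+p^2+q^2-E}\,a_q .
\end{equation}
For fixed $N$ the second term is bounded, uniformly in $E$. The operator $\phi(E)$ determines the bottom of the spectrum of $H_N$ through
\begin{equation}\label{criterion}
 H_N\ge E\quad\Longleftrightarrow\quad\phi(E)\ge0\qquad(E<0),
\end{equation}
see Appendix~\ref{sec:appendix}.

The lower bound on $H_N$ that follows from \cite{DFT} deteriorates exponentially with $N$. Griesemer and Linden \cite{GL} proved that for $M>1.225$ there is a number $\mu<E_B$ with $H_N\ge\mu$ for all $N$, and they asked what happens for smaller masses. Their proof adapts the method by which Moser and Seiringer \cite{MS} had shown stability in three dimensions for $M\ge0.36$. Recently Goto \cite{Goto} used spin-reflection positivity to prove stability of the second kind for two species of fermions of equal mass. For our system this gives $H_N\ge\sqrt N E_B$ when $M=1$.

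The bound $H_N\ge E_B$ cannot hold for all masses. According to numerical work, two fermions and the impurity form a trimer below $E_B$ once $1/M$ exceeds about $3.34$ \cite{PP}, and a third and a fourth fermion are bound for $1/M$ above about $3.38$ and $5.14$ \cite{LPC}. Mean-field theory predicts that $N\gg1$ fermions are bound for $1/M>1.074N^2$ \cite{GTP}. One therefore expects $H_N\ge E_B$ for all $N$ as long as $1/M$ is below about $3.34$. We prove this for $1/M\le2$, and we prove that it fails for $1/M\ge3.5$.

Three ingredients of our proof come from earlier work. The shift of the momentum variable followed by a splitting into even and odd parts is due to \cite{MS}. So is the idea of weighting each fermion by its kinetic energy. The use of the Pauli principle to control slow fermions comes from \cite{GL}. We apply these ideas to the heat kernel instead of the resolvent, which makes all integrals Gaussian. We also keep the positive, even part of the exchange term, which is discarded in \cite{MS,GL}, and we apply the Pauli principle only to a term proportional to the total momentum of the other fermions. In this way no additive constant is lost.

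\section{The optimal $N$-independent lower bound in $\R^2$}

\begin{thm}\label{main}
Let $E_B<0$ and $M\ge1/2$. Then, for all $N\in\N$ and $E<0$,
\begin{equation}\label{phi-bound}
 \phi(E)\ge\frac{\pi M}{M+1}\log\frac{E}{E_B},
\end{equation}
and
\[
 \inf\sigma(H_N)=E_B .
\]
\end{thm}

\begin{remarks}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Compared with \cite[Theorem 1]{GL}, the range $M>1.225$ is enlarged to $M\ge1/2$, and the lower bound is replaced by the exact value of the energy. The new range contains the case of equal masses and, for instance, that of a ${}^{23}$Na impurity in a gas of ${}^{40}$K.
\item The theorem excludes bound clusters of any size below the dimer energy. This includes large clusters none of whose subsystems has energy below $E_B$, which a few-body computation cannot rule out.
\item The numerical input of the proof consists of a few values of elementary functions, which can be checked by hand.
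\end{enumerate}
\end{remarks}

Together with a convexity argument and a trial state, Theorem~\ref{main} gives the following description of the set of masses for which the optimal bound holds.

\begin{cor}\label{critical}
There is a number $M_*$, independent of $E_B$, with
\[
 \tfrac27<M_*\le\tfrac12,
\]
such that $\inf\sigma(H_N)=E_B$ for all $N\in\N$ if and only if $M\ge M_*$.
\end{cor}

\section{Proofs}

We first express $\phi(E)$ through a heat kernel. Let $V=\int dk\,a_k$. For $0\le\kappa<1$ and $t>0$ put
\[
 h_\kappa:=\kappa P_f^2+(1-\kappa)H_f,\qquad
 W_\kappa(t):=\big(Ve^{-th_\kappa/2}\big)\big(Ve^{-th_\kappa/2}\big)^* .
\]
By the Cauchy--Schwarz inequality, $Ve^{-th_\kappa/2}$ is bounded from $\HH_N$ to $\HH_{N-1}$, and $\|W_\kappa(t)\|\le N\pi/((1-\kappa)t)$. Explicitly, for $\psi\in\HH_{N-1}$,
\begin{equation}\label{W-explicit}
 \sprod{\psi}{W_\kappa(t)\psi}=\frac1N\int dk_1\cdots dk_N\;e^{-th_\kappa(k_1,\dots,k_N)}
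 \Big|\sum_{j=1}^N(-1)^j\psi\big((k_i)_{i\ne j}\big)\Big|^2 .
\end{equation}
Since $h_\kappa$ is affine in $\kappa$, this is a convex function of $\kappa$. Separating the diagonal and off-diagonal terms of the square gives
\begin{equation}\label{W-normal}
 W_\kappa(t)=\frac\pi t\,e^{-t(1-\kappa)T}
 -\int dp\,dq\;a_p^*\,e^{-t[\kappa(P_f+p+q)^2+(1-\kappa)(H_f+p^2+q^2)]}\,a_q .
\end{equation}
Using $\log(s/r)=\int_0^\infty(e^{-tr}-e^{-ts})\,dt/t$ and $1/s=\int_0^\infty e^{-ts}dt$ in \eqref{def:phi}, we obtain the identity of quadratic forms
\begin{equation}\label{phi-heat}
 \frac{\phi(E)}{1-\kappa}=\pi\log\frac E{E_B}+\int_0^\infty dt\;e^{t(1-\kappa)E}\Big(\frac\pi t-W_\kappa(t)\Big).
\end{equation}
For $N=1$ we have $W_\kappa(t)=\pi/t$. The main step of the paper is to show that this value is never exceeded.

\begin{prop}\label{heat}
If $0\le\kappa\le2/3$, then $W_\kappa(t)\le\pi/t$ for all $t>0$ and all $N\in\N$.
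\end{prop}

For $\kappa=0$ the integral in \eqref{W-normal} is a positive operator, so $W_0(t)\le\pi/t$. By convexity it suffices to treat $\kappa=2/3$, that is, $M=1/2$. By a dilation of the momenta, the operators $tW_\kappa(t)$, $t>0$, are unitarily equivalent, so we may take $t=3$. These values and $n:=N-1\ge1$ are fixed until the end of the proof of Proposition~\ref{heat}.

We write a configuration of $n$ momenta as $(k,K)$ with $K=(k_2,\dots,k_n)$, and we introduce
\[
 x:=\sqrt{\tfrac53}\,k,\qquad c:=\tfrac25\sqrt{\tfrac53}\,\sum_{i=2}^nk_i,\qquad p:=x+c,\qquad
 \rho:=\tfrac53\sum_{i=2}^nk_i^2 .
\]
We define $\tau\ge0$ by
\begin{equation}\label{tau}
 \tfrac53\tau=\rho+\tfrac52c^2 .
\end{equation}
The quantities $c,\rho,\tau$ depend on $K$ only. For $n=1$ they vanish and integrals over $K$ are to be omitted. Throughout, $x$ stands for $p-c$. If $q$ corresponds to $k'$ as $p$ corresponds to $k$, completing the squares gives
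\[
 T=p^2+\tau,\qquad
 2\Big(k+k'+\sum_{i=2}^nk_i\Big)^2+k^2+k'^2+\sum_{i=2}^nk_i^2=\tfrac95(p^2+q^2)+\tfrac{12}5\,p\cdot q+\tau .
\]
For $\xi\in\HH_n$ let $\xi_K(p):=\sqrt{3n/5}\;\xi(k,K)$, so that $\int dK\,\|\xi_K\|^2=n\|\xi\|^2$. If $\xi$ has compact support and $\psi=e^{T/2}\xi$, then \eqref{W-normal} yields
\begin{equation}\label{reduction}
 \|\psi\|^2-\frac3\pi\sprod{\psi}{W_{2/3}(3)\psi}=\sprod{\xi}{(e^T-1)\xi}+\int dK\,\sprod{\xi_K}{(\sigma^+-\sigma^-)\xi_K},
\end{equation}
where $\sigma^\pm$ are the operators in $L^2(\R^2)$ with kernels
\begin{align*}
 \sigma^+(p,q)&=\frac9{5\pi}\,e^{-\frac{13}{10}(p^2+q^2)}\cosh\big(\tfrac{12}5\,p\cdot q\big),\\
 \sigma^-(p,q)&=\frac9{5\pi}\,e^{-\frac{13}{10}(p^2+q^2)}\sinh\big(\tfrac{12}5\,p\cdot q\big).
\end{align*}
Since $(p\cdot q)^j=\sprod{p^{\otimes j}}{q^{\otimes j}}$, a power series in $p\cdot q$ with nonnegative coefficients is a positive semidefinite kernel. In particular $\sigma^\pm\ge0$. To factorise $\sigma^-$ we define the vector
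\[
 G(p):=e^{-\frac{13}{10}p^2}\bigoplus_{j\ge0}\Big(\frac9{5\pi}\,\frac{(12/5)^{2j+1}}{(2j+1)!}\Big)^{1/2}p^{\otimes2j}
 \;\in\;\bigoplus_{j\ge0}(\C^2)^{\otimes2j}.
\]
Then $G(-p)=G(p)$ and $\sigma^-(p,q)=\sprod{p\otimes G(p)}{q\otimes G(q)}$. Moreover,
\begin{equation}\label{G-norm}
 \|G(p)\|^2=\frac9{10\pi}\int_{1/5}^5du\;e^{-up^2}\le\frac{108}{25\pi}.
\end{equation}
By \eqref{reduction} and density, Proposition~\ref{heat} follows once we show, for compactly supported $\xi\in\HH_n$, that
\begin{equation}\label{goal}
 \int dK\,\Big\|\int dp\;p\otimes G(p)\,\xi_K(p)\Big\|^2\le\sprod{\xi}{(e^T-1)\xi}+\int dK\,\sprod{\xi_K}{\sigma^+\xi_K}.
\end{equation}

The proof of \eqref{goal} uses the expansion $(e^T-1)^{-1}=\sum_{m\ge1}e^{-mT}$. The following constants belong to its $m$th term:
\begin{gather*}
 v_m:=30\big(m+\tfrac15\big),\qquad \nu_m:=\frac{54}{25v_m},\qquad
 \alpha_m:=\frac{13}{10}+\frac m2,\qquad \omega_m:=\sqrt{\alpha_m^2-\tfrac{36}{25}},\\
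 b_m:=\frac9{20}\log\frac{m+5}{m+1/5},\qquad
 d_m:=\frac{54}{25}\Big(\frac1{(\alpha_m+\omega_m)^2}+\frac1{v_m^2}\Big).
\end{gather*}
We shall split the factor $p$ in \eqref{goal} into three pieces. Each of them is controlled by one of the three statements of the next lemma.

\begin{lemma}\label{three}
For all $\zeta\in\HH_n$ and $m\ge1$,
\begin{gather}
 \int dK\int dp\;\frac{x^2}{x^2+\rho}\,|\zeta_K(p)|^2=\|\zeta\|^2,\label{weight}\\
 \int dK\,\Big\|\int dp\;e^{-v_mx^2-mp^2/2}\,G(p)\,\zeta_K(p)\Big\|^2\le\nu_m\|\zeta\|^2,\label{pauli}
\end{gather}
and, for almost every $K$,
\begin{equation}\label{repulsion}
 \Big\|\int dp\;G(p)\,\zeta_K(p)\Big\|^2\le\frac{12}5\sprod{\zeta_K}{\sigma^+\zeta_K}.
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{weight} equals $n\int|\zeta|^2k_1^2/(k_1^2+\dots+k_n^2)$, and $|\zeta|^2$ is symmetric. This proves \eqref{weight}. Inequality \eqref{repulsion} holds because the Taylor coefficients of $z^{-1}\sinh(\frac{12}5z)$ are bounded by those of $\frac{12}5\cosh(\frac{12}5z)$.

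These coefficients are also bounded by those of $\frac{12}5e^{2\alpha_mz}$. Hence the kernel
\[
 \frac{108}{25\pi}\,e^{-\alpha_m(p-q)^2}-e^{-m(p^2+q^2)/2}\sprod{G(p)}{G(q)}
\]
is positive semidefinite. Write $e^{-\alpha_m(p-q)^2}=\int d\mu(r)\,e^{ir\cdot(q-p)}$ with a Gaussian probability measure $\mu$. This kernel is invariant under the shift by $c$, so the left side of \eqref{pauli} is at most
\[
 \frac{108}{25\pi}\int d\mu(r)\int dK\,\Big|\int dp\;e^{-v_mx^2+ir\cdot x}\zeta_K(p)\Big|^2
 =\frac{108}{25\pi}\int d\mu(r)\,\|a(f_r)\zeta\|^2 .
\]
Here $f_r(k)=\sqrt{5/3}\,e^{-v_mx^2-ir\cdot x}$ does not depend on $K$. For fermions $\|a(f_r)\|^2\le\|f_r\|^2=\pi/(2v_m)$, and \eqref{pauli} follows.
\end{proof}

The weight in \eqref{weight} vanishes at $p=c$, whereas $G$ is centered at $p=0$. The following lemma controls the effect of this displacement.

\begin{lemma}\label{gauss}
Let $u>0$, $6u\le v\le30u$, $c\in\R^2$ and $\lambda\in\{\frac12,1\}$. Put $U(x)=x+\lambda(1-e^{-vx^2})c$. Then, as an inequality of $2\times2$ matrices,
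\[
 I:=\frac{2u}\pi\int dx\;e^{-u(x+c)^2}\,\frac{U(x)U(x)^{\mathsf T}}{x^2}\le2\lambda .
\]
\end{lemma}

\begin{proof}
By scaling and rotation we may assume $u=1$ and $c=(\sqrt\gamma,0)$ with $\gamma\ge0$. By the symmetry $x_2\to-x_2$, the matrix $I$ is diagonal. We use
\begin{gather*}
 \frac1{x^2}=\int_0^\infty dw\,e^{-wx^2},\qquad
 \frac{1-e^{-vx^2}}{x^2}=\int_0^vdw\,e^{-wx^2},\\
 \frac{(1-e^{-vx^2})^2}{x^2}=\Big(\int_0^v-\int_v^{2v}\Big)dw\,e^{-wx^2},
\end{gather*}
and substitute $r=1/(1+w)$. The function $\pi^{-1}e^{-(x+c)^2-wx^2}$ is $re^{-\gamma(1-r)}$ times the normal density with mean $-rc$ and variance $r/2$ in each coordinate. Therefore
\[
 I_{22}=e^{-\gamma}\int_0^1dr\,e^{\gamma r}\le1 .
\]
The term $x_1^2$ in $U_1^2$ contributes $2-I_{22}=1+\gamma e^{-\gamma}\int_0^1re^{\gamma r}dr$ to $I_{11}$. Adding the other two terms, with $r_1=1/(1+v)$ and $r_2=1/(1+2v)$, we find
\[
 I_{11}=1+\gamma e^{-\gamma}\bigg[\int_0^1re^{\gamma r}dr-4\lambda\int_{r_1}^1e^{\gamma r}dr
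 +2\lambda^2\Big(\int_{r_1}^1-\int_{r_2}^{r_1}\Big)e^{\gamma r}\frac{dr}r\bigg].
\]
Expand the bracket as $\sum_{j\ge0}\mu_j\gamma^j/j!$. Since $r_1\le1/7$,
\begin{align*}
 \mu_0&=\frac12-\frac{4\lambda v}{1+v}+2\lambda^2\log\frac{(1+v)^2}{1+2v},\\
 (j+1)\mu_j&\le\frac{j+1}{j+2}+2\lambda^2\,\frac{j+1}j-\frac{192}{49}\,\lambda\qquad(j\ge1).
\end{align*}
The derivative of $\mu_0$ with respect to $v$ has the sign of $\lambda v(1+v)-(1+2v)$, which is positive for $v\ge6$. Thus $\mu_0$ is largest at $v=30$, where the logarithm is $\log(961/61)<2.758$.

For $\lambda=\frac12$ we get $\mu_0<-0.05$ and $(j+1)\mu_j\le\frac74-\frac{96}{49}<0$ for all $j\ge1$. Hence $I_{11}\le1$.

For $\lambda=1$ we get $\mu_0<2.15$, $\mu_1<0.375$, and $(j+1)\mu_j\le\frac{15}4-\frac{192}{49}<0$ for $j\ge2$. Hence
\[
 I_{11}\le1+e^{-\gamma}(2.15\,\gamma+0.375\,\gamma^2)\le1+\frac{2.15}e+\frac{1.5}{e^2}<2. \qedhere
\]
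\end{proof}

\begin{lemma}\label{fibre}
Let $c\in\R^2$, $\rho\ge0$, $m\ge1$ and $\lambda\in\{\frac12,1\}$, and put $U_m=x+\lambda(1-e^{-v_mx^2})c$, where $x=p-c$. Then for all $\varphi\in L^2(\R^2)$,
\[
 \Big\|\int dp\;e^{-mp^2/2}\,U_m\otimes G(p)\,\varphi(p)\Big\|^2\le L_m\int dp\;\frac{x^2}{x^2+\rho}\,|\varphi(p)|^2,
\]
where $L_m:=d_m+2(1-\lambda)^2c^2b_m+2\lambda\rho\,b_m$.
\end{lemma}

\begin{proof}
For a vector $y$ let $[y]$ denote the positive operator $y\sprod{y}{\cdot}$. Since $\|A\|^2=\|AA^*\|$ for any bounded operator $A$, it suffices to show that
\begin{equation}\label{AA}
 \int dp\;e^{-mp^2}\,[U_m\otimes G(p)]+\rho\int dp\;\frac{e^{-mp^2}}{x^2}\,[U_m\otimes G(p)]\le L_m .
\end{equation}
We repeatedly use $[y\otimes G(p)]\le\|G(p)\|^2\,[y]\otimes1$ for $y\in\R^2$.

For $m+\frac15\le u\le m+5$ we have $6u\le v_m\le30u$. By \eqref{G-norm} and Lemma~\ref{gauss}, the second term of \eqref{AA} is therefore at most
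\[
 \rho\,\frac9{10\pi}\int_{m+1/5}^{m+5}du\;\frac{\pi\lambda}u=2\lambda\rho\,b_m .
\]

For the first term put $f=e^{-v_mx^2}$. Then $U_m=(1-f)\big(p-(1-\lambda)c\big)+fx$, and by convexity
\[
 [U_m]\le[p-(1-\lambda)c]+f\,[x].
\]
Since $G$ is even, the terms of $[p-(1-\lambda)c]$ that are linear in $p$ integrate to zero. So the first term of \eqref{AA} is at most
\begin{equation}\label{direct}
 \int dp\;e^{-mp^2}[p\otimes G(p)]+(1-\lambda)^2c^2\int dp\;e^{-mp^2}\|G(p)\|^2+\frac{108}{25\pi}\int dx\;x_1^2\,e^{-v_mx^2}.
\end{equation}
The last two terms equal $2(1-\lambda)^2c^2b_m$ and $54/(25v_m^2)$.

The first operator in \eqref{direct} has the same norm as $e^{-mp^2/2}\sigma^-e^{-mp^2/2}$. This is the odd part of the operator with kernel
\[
 \frac9{5\pi}\exp\big(-\alpha_m(p^2+q^2)+\tfrac{12}5\,p\cdot q\big).
\]
By Mehler's formula, the latter is diagonal in the basis of Hermite functions with Gaussian factor $e^{-\omega_mp^2}$, and its eigenvalue in degree $j$ is $\frac95(\frac65)^j(\alpha_m+\omega_m)^{-j-1}$. The largest eigenvalue with odd $j$ is $\frac{54}{25}(\alpha_m+\omega_m)^{-2}$. This proves \eqref{AA}.
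\end{proof}

It remains to estimate the series
\[
 D(\tau):=\sum_{m\ge1}d_me^{-m\tau},\qquad B(\tau):=\sum_{m\ge1}b_me^{-m\tau}.
\]

\begin{lemma}\label{series}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $30\nu_m\le\frac52b_m$ and $d_m\le\frac12b_m$ for all $m\ge1$.
\item $B(\tau)\le0.37\,e^{1-\tau}$ for $\tau\ge1$.
\item $D(\tau)+\frac53\tau B(\tau)\le0.965$ for $\tau>0$, and $D(0)\le0.965$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $y\mapsto y\log(1+4.8/y)$ is increasing. Hence
\[
 (m+\tfrac15)\,b_m\ge0.54\log5>0.864 .
\]
Since $30\nu_m=2.16/(m+\frac15)$, the first claim follows. Let $\Delta(m)=(m+\frac15)(m+5)$. Then $(\alpha_m+\omega_m)^2\ge4\omega_m^2=\Delta(m)$ and $v_m^2\ge180\,\Delta(m)$, so
\begin{equation}\label{d-bound}
 d_m\le\frac{2.2}{\Delta(m)}\le\frac{0.37}{m+1/5}\le\frac{b_m}2 .
\end{equation}

(b) The following values are correct up to $10^{-5}$.
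\[
\begin{array}{c|cc@{\qquad}c|cc}
 m&b_m&d_m&m&b_m&d_m\\ \hline
 1&0.72425&0.22051&6&0.25801&0.03046\\
 2&0.52085&0.11940&7&0.22987&0.02425\\
 3&0.41233&0.07627&8&0.20737&0.01977\\
 4&0.34296&0.05330&9&0.18893&\\
 5&0.29427&0.03947&&&
\end{array}
\]
As $b_m$ is decreasing, $B(1)\le b_1e^{-1}+b_2e^{-2}+b_3e^{-3}/(1-e^{-1})<0.37$. For $\tau\ge1$ we have $B(\tau)\le e^{1-\tau}B(1)$.

(c) Let $z=e^{-\tau}$. From $\tau\le\sinh\tau=\frac12(z^{-1}-z)$ we obtain
\[
 D(\tau)+\tfrac53\tau B(\tau)\le\tfrac56b_1+\big(d_1+\tfrac56b_2\big)z-\sum_{m\ge2}\Big(\tfrac56(b_{m-1}-b_{m+1})-d_m\Big)z^m .
\]
By the convexity of $1/\Delta$,
\[
 \tfrac56(b_{m-1}-b_{m+1})=\frac95\int_{m-1}^{m+1}\frac{dy}{\Delta(y)}\ge\frac{3.6}{\Delta(m)} .
\]
In view of \eqref{d-bound}, all terms of the sum are positive, and we may drop those with $m\ge9$. The table then gives the upper bound
\begin{align*}
 \Pi(z):={}&0.604+0.655z-0.140z^2-0.071z^3-0.045z^4\\
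 &-0.031z^5-0.023z^6-0.017z^7-0.014z^8 .
\end{align*}
We have $\Pi(0.8)<0.962$, $0<\Pi'(0.8)<0.04$, and $\Pi''\le-0.28$ on $[0,1]$. By Taylor's formula,
\[
 \Pi(z)\le0.962+\frac{0.04^2}{0.56}<0.965\qquad(0\le z\le1).
\]
The bound on $D(0)$ follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{heat}]
We have to prove \eqref{goal}. Let $\zeta_m:=e^{-mT/2}(e^T-1)\xi\in\HH_n$. Then
\begin{equation}\label{zeta}
 \xi=\sum_{m\ge1}e^{-mT/2}\zeta_m,\qquad\sum_{m\ge1}\|\zeta_m\|^2=\sprod{\xi}{(e^T-1)\xi},
\end{equation}
and the partial sums of the first series are dominated by $|\xi|$. Let $A_m(K)$ and $C_m(K)$ be the integrands of the $K$-integrals in \eqref{weight} and \eqref{pauli} for $\zeta=\zeta_m$. Put
\[
 S(K):=\sprod{\xi_K}{\sigma^+\xi_K},\qquad\chi(K):=\int dp\;p\otimes G(p)\,\xi_K(p).
\]

Fix $K$. Choose $\lambda=\frac12$ if $c^2\le\frac23$, and $\lambda=1$ otherwise. We insert \eqref{zeta} into $\chi(K)$, recall that $T=p^2+\tau$, and in the $m$th term we write
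\[
 p=U_m+\lambda e^{-v_mx^2}c+(1-\lambda)c .
\]
The last piece does not depend on $m$, so its contributions add up to $(1-\lambda)c\otimes\int dp\,G(p)\xi_K(p)$. Lemma~\ref{fibre} and \eqref{repulsion} give
\[
 \|\chi(K)\|\le\sum_{m\ge1}e^{-m\tau/2}\Big(\sqrt{L_mA_m}+\lambda|c|\sqrt{C_m}\Big)+(1-\lambda)|c|\sqrt{\tfrac{12}5S}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
 \|\chi(K)\|^2\le\Psi(K)\bigg(\sum_{m\ge1}\Big(A_m(K)+\frac{C_m(K)}{30\nu_m}\Big)+S(K)\bigg),
\end{equation}
where
\[
 \Psi(K):=\sum_{m\ge1}e^{-m\tau}\big(L_m+30\nu_m\lambda^2c^2\big)+\tfrac{12}5(1-\lambda)^2c^2 .
\]
By \eqref{weight}, \eqref{pauli} and \eqref{zeta}, the integral over $K$ of the second factor in \eqref{CS} is at most $\frac{31}{30}$ times the right side of \eqref{goal}. Since $0.965<\frac{30}{31}$, it is enough to show that $\Psi(K)\le0.965$ for all $K$.

If $\tau=0$, then $c=0$, $\rho=0$ and $\Psi=D(0)$, so Lemma~\ref{series}(c) applies. Let $\tau>0$, and abbreviate $D=D(\tau)$ and $B=B(\tau)$. By Lemma~\ref{series}(a) we have $D\le B/2$ and
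\[
 \Psi\le D+\Big(2\lambda\rho+\big(2(1-\lambda)^2+\tfrac52\lambda^2\big)c^2\Big)B+\tfrac{12}5(1-\lambda)^2c^2 .
\]
We eliminate $\rho$ by \eqref{tau} and distinguish the two values of $\lambda$. In both cases we use that $(\tau-s)e^{1-\tau}\le e^{-s}$ for all real $s$.

Suppose that $c^2\le\frac23$, so that $\lambda=\frac12$. Then
\[
 \Psi\le D+\tfrac53\tau B+c^2\big(\tfrac35-\tfrac{11}8B\big).
\]
If $B\ge\frac{24}{55}$, the last term is nonpositive and Lemma~\ref{series}(c) gives the claim. If $B<\frac{24}{55}$, we use $c^2\le\frac23$ and $D\le B/2$ to get
\[
 \Psi\le\tfrac25+\tfrac53\big(\tau-\tfrac14\big)B .
\]
For $\tau\le1$ this is at most $\frac25+\frac54\cdot\frac{24}{55}<0.95$. For $\tau\ge1$, by Lemma~\ref{series}(b), it is at most $\frac25+\frac53\cdot0.37\,e^{-1/4}<0.89$.

Suppose that $c^2>\frac23$, so that $\lambda=1$. Then $\tau\ge\frac32c^2>1$, and by Lemma~\ref{series}(b),
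\[
 \Psi\le D+\big(\tfrac{10}3\tau-\tfrac52c^2\big)B\le\tfrac{10}3\big(\tau-\tfrac7{20}\big)B\le\tfrac{10}3\cdot0.37\,e^{-7/20}<0.88 .
\]
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The condition $M\ge1/2$ means $\kappa\le2/3$. So \eqref{phi-bound} follows from \eqref{phi-heat} and Proposition~\ref{heat}. In particular $\phi(E_B)\ge0$, and $H_N\ge E_B$ by \eqref{criterion}.

The opposite inequality holds for every $M>0$. Let $E_B<E<0$, and let $\xi_\delta\in\HH_{N-1}$ be normalised and supported where all $|k_i|\le\delta$. The expectation of the second term of \eqref{def:phi} in $\xi_\delta$ is at most $(N-1)\pi\delta^2/|E|$ in absolute value. Hence
\[
 \lim_{\delta\to0}\sprod{\xi_\delta}{\phi(E)\xi_\delta}=\pi(1-\kappa)\log(E/E_B)<0,
\]
and $\inf\sigma(H_N)<E$ by \eqref{criterion}. Letting $E\downarrow E_B$ gives $\inf\sigma(H_N)\le E_B$.
\end{proof}

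\begin{proof}[Proof of Corollary~\ref{critical}]
By \eqref{criterion} and the upper bound just proved, $\inf\sigma(H_N)=E_B$ is equivalent to $\phi(E_B)\ge0$. By dilation this condition does not depend on $E_B$, and we choose $E_B=-1/(1-\kappa)$. According to \eqref{phi-heat}, the condition then says that
\[
 F_\kappa(\xi):=\int_0^\infty dt\;e^{-t}\Big(\frac\pi t\|\xi\|^2-\sprod{\xi}{W_\kappa(t)\xi}\Big)\ge0
\]
for all $\xi$ in the form domain of $\log(2+H_f)$. By \eqref{W-explicit}, the finite function $\kappa\mapsto F_\kappa(\xi)$ is concave on $[0,1)$, and therefore continuous on $(0,1)$. By Proposition~\ref{heat} it is nonnegative on $[0,2/3]$. So the set of $\kappa$ for which $F_\kappa\ge0$ for all $N$ is an interval that contains $[0,2/3]$ and is closed in $[0,1)$. It remains to show that it does not contain $\kappa=7/9$, which corresponds to $M=2/7$.

For $N=2$, formula \eqref{def:phi} gives
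\[
 F_\kappa(\xi)=\pi\int dp\,\log\big(1+(1-\kappa^2)p^2\big)|\xi(p)|^2+\int dp\,dq\;\frac{\overline{\xi(p)}\,\xi(q)}{1+p^2+q^2+2\kappa\,p\cdot q}.
\]
We take $\xi(p)=p_1/(p^2(1+p^2))$. This function is not square integrable at the origin, but both integrals converge absolutely. If their sum is negative, it thus stays negative when a small disc around the origin is removed from the support.

Expand the last denominator in powers of $p\cdot q$. Even powers do not contribute, and each odd power gives a negative contribution. We keep the first and third powers, integrate over the angles, and substitute $y=p^2/(1+p^2)$ and $z=q^2/(1+q^2)$. The result is
\[
 F_\kappa(\xi)\le\frac{\pi^2}2\big(J-\kappa J_0-3\kappa^3J_1\big),
\]
where, by termwise integration of power series,
\begin{align*}
 J&=\int_0^1dy\;\frac{1-y}y\log\frac{1-\kappa^2y}{1-y}=\frac{\pi^2}6-1-\sum_{j\ge1}\frac{\kappa^{2j}}{j^2(j+1)},\\
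 J_0&=\int_0^1\!\!\int_0^1dy\,dz\;\frac{(1-y)(1-z)}{(1-yz)^2}=\sum_{j\ge0}\frac1{(j+1)(j+2)^2}=2-\frac{\pi^2}6,\\
 J_1&=\int_0^1\!\!\int_0^1dy\,dz\;\frac{yz(1-y)^2(1-z)^2}{(1-yz)^4}=\frac23\sum_{j\ge0}\frac{j+1}{(j+2)(j+3)(j+4)^2}=\frac53-\frac{\pi^2}6 .
\end{align*}
For $\kappa=7/9$, the first three terms of the series in $J$ give $J<0.3059$, whereas $\kappa J_0+3\kappa^3J_1>0.3068$. Hence $F_{7/9}(\xi)<0$.
\end{proof}

The exact value of $M_*$ is not determined here. The numerical results of \cite{PP,LPC} suggest that it coincides with the three-body threshold, which is close to $0.30$. The constants in Lemma~\ref{series}(c) leave almost no room to lower the mass in the argument above. A proof of the sharp statement would in particular have to separate the thresholds for $N=2$ and $N=3$, which numerically differ by only about one percent.

\appendix
\section{Appendix}\label{sec:appendix}

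We recall the description of $H_N$ from \cite[Appendix A]{GL} and derive \eqref{criterion} from it. The implication from right to left is taken from there.

Let $H_0=M^{-1}P_f^2+H_f$. For $E<0$ the operator $R_E=V(H_0-E)^{-1}$ is bounded from $\HH_N$ to $\HH_{N-1}$. For any $E<0$, the domain of the self-adjoint operator $H_N$ consists of the vectors
\begin{equation}\label{domain}
 \psi=u+R_E^*w\qquad\text{with}\quad u\in D(H_0),\quad w\in D(\phi(E)),\quad Vu=\phi(E)w,
\end{equation}
and on such vectors $(H_N-E)\psi=(H_0-E)u$. Consequently
\[
 \sprod{\psi}{(H_N-E)\psi}=\sprod{u}{(H_0-E)u}+\sprod{w}{\phi(E)w},
\]
so $\phi(E)\ge0$ implies $H_N\ge E$.

Conversely, suppose that $H_N\ge E$. By \eqref{phi-heat}, differences of the operators $\phi(s)$, $s<0$, are bounded, and $\phi'(s)=-R_sR_s^*$ in the sense of the operator norm. By \eqref{def:phi} there is an $E_0<E$ with $\phi(E_0)\ge1$. Let $E_1\in(E_0,E]$ be maximal such that $\inf\sigma(\phi(s))>0$ for all $s\in[E_0,E_1)$. For these $s$, \eqref{domain} gives
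\[
 (H_N-s)^{-1}=(H_0-s)^{-1}+R_s^*\phi(s)^{-1}R_s .
\]
Hence $\|\phi(s)^{-1/2}R_s\|^2\le(E-s)^{-1}$, that is, $R_sR_s^*\le\phi(s)/(E-s)$. It follows that $\phi(s)/(E-s)$ is nondecreasing on $[E_0,E_1)$, and so $\phi(s)\ge(E-s)/(E-E_0)$ on this interval. By norm continuity, $E_1=E$ and $\phi(E)\ge0$.

\end{document}
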